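\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ha}{\hat{\alpha}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Effective asymptotics and sharp positivity for Habiro elements]{Effective asymptotics and the exact range of positivity for expansions of Habiro elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the coefficients of $F_f\bigl(1-\frac{q}{1+cq}\bigr)$, where $F_f$ satisfies a strange identity and $c$ is real. These coefficients grow factorially, and we give a formula for them whose error is at most exponential. We then determine all $c$ for which every coefficient is positive, for a family containing the Kontsevich--Zagier series of all positive torus knots and all of Hikami's series, and for a family of Ahlgren, Kim and Lovejoy. In particular, all three parts of the positivity conjecture of Goswami, Jha, Kim and Osburn are true.
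\end{abstract}

\maketitle

\section{Introduction}

The Kontsevich--Zagier series
\[
F(q):=\sum_{n=0}^\infty (q)_n,\qquad (q)_n:=\prod_{k=1}^n(1-q^k),
\]
belongs to the Habiro ring $\mathcal H=\varprojlim \mathbb Z[q]/\langle (q)_n\rangle$, and the coefficients of $F(1-q)$ are the Fishburn numbers. Zagier \cite{z1} found their asymptotics by showing that $F(q)$ agrees with a partial theta series to all orders at every root of unity. A relation of this kind is called a strange identity.

Goswami, Jha, Kim and Osburn \cite[Theorem 1.1]{gjko} obtained the leading asymptotics of the coefficients of $F_f(1-q)$ for a general $F_f\in\mathcal H$ with a strange identity. They also gave a finite test which is sufficient for these coefficients to have constant sign. Their examples were the series $\mathscr F_j(q)$ of the torus knots $T(3,2^j)$ \cite{Be}, Hikami's series $X_m^{(\ell)}(q)$ \cite{hikami} and the series $\mathscr G_k(q)$ of \cite{akl}. Parts (1), (2) and (3) of \cite[Conjecture 4.1]{gjko} assert that these three families, respectively, have positive coefficients when $q$ is replaced by
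\begin{equation}\label{three}
1-q,\qquad \frac{1-q}{1+q}\qquad\text{or}\qquad \frac1{1+q}.
\end{equation}
(The case $\mathscr G_k(1-q)$ was settled in \cite{gjko}.) Recently, Chicharro Gordo \cite[Theorem 2.4]{cg} proved positivity under \eqref{three} for all positive torus knots. This gives part (1) and the case $\ell=0$ of part (2).

In this paper we sharpen both halves of \cite[Theorem 1.1]{gjko}. We replace the leading term by a formula with an exponential error, and we use it to find the exact range of M\"obius substitutions for which positivity holds in these families.

We begin with notation. Let $f:\mathbb Z\to\mathbb C$ have period $M$ and mean value zero, and let $a\ge0$, $b>0$ and $\nu\in\{0,1\}$. The partial theta series
\[
\theta^{(\nu)}_{a,b,f}(q):=\sum_{n=0}^\infty n^\nu f(n)q^{\frac{n^2-a}{b}}
\]
has an asymptotic expansion $F_f(q)\in\mathbb C[[1-q]]$ as $q\to1^-$. If an element of $\mathcal H$ satisfies a strange identity with $\theta^{(\nu)}_{a,b,f}$, then $f$ necessarily has mean value zero and $F_f$ is the Taylor series of that element. For $c\in\mathbb R$, write
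\[
F_f\Bigl(1-\frac{q}{1+cq}\Bigr)=:\sum_{n=0}^\infty \xi_{f,c}(n)q^n .
\]
Up to rescaling $q$, this covers every real M\"obius substitution which sends $0$ to $1$. The three in \eqref{three} correspond to $c=0$, $\frac12$ and $1$. Put
\[
s:=\nu+\frac12,\qquad \delta:=\frac ab,\qquad \kappa:=\frac{\pi^2b}{M^2}
\]
and
\[
\gamma(k):=\begin{cases}
\dfrac1\pi\displaystyle\sum_{m=1}^M f(m)\sin\frac{2\pi mk}{M}&\text{if $\nu=0$,}\\[3mm]
-\dfrac{M}{2\pi^2}\displaystyle\sum_{m=1}^M f(m)\cos\frac{2\pi mk}{M}&\text{if $\nu=1$.}
\end{cases}
\]
For $u>0$, let
\[
\vartheta(u):=\sum_{k=1}^\infty k^{1-\nu}\gamma(k)e^{-k^2u},\qquad
\Theta(u):=\sum_{k=1}^\infty k^{\nu}\gamma(k)e^{-k^2u},
\]
and set $V_f:=\int_0^\infty|\vartheta(u)|\,du+\frac{1-\nu}{2}|f(0)|$, which is finite. Finally, for $z>1$ define
\[
t(z):=\log\frac{z}{z-1},\qquad U(z):=\frac{\kappa}{t(z)},\qquad
\rho(z):=\frac{e^{\delta t(z)}}{\Gamma(s)}\,U(z)^s\,\Theta(U(z)).
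\]

\begin{theorem}\label{main1}
Let $c\in\mathbb R$, $R>1$ and $D:=\max(|c|,|R-c|)$. For $n\ge1$, we have
\begin{equation}\label{formula}
\xi_{f,c}(n)=\int_R^\infty\rho(z)(z-c)^{n-1}\,dz+E(n),\qquad E(n)=O(nD^n).
\end{equation}
Moreover, if $R=c$ and $n\ge\nu+2$, then
\begin{equation}\label{error}
|E(n)|\le \frac{V_f\,e^{\delta t(c)}\,c^n}{\sqrt{2\pi(n-\nu-1)}}.
\end{equation}
\end{theorem}

When $\gamma(k)\neq0$, the $k$th term of $\Theta$ contributes an amount of order $\Gamma(n+s)(\kappa k^2)^{-n}$ to \eqref{formula}. Thus each of these contributions eventually exceeds the error. The asymptotic formula in \cite{gjko} is the leading part of the first one (see Remark \ref{lead}).

For the second result, let $0<\alpha<\beta$ and $P>\alpha+\beta$ be integers such that $h:=\alpha\beta/P$ is an integer. Define
\[
\chi_{P,\alpha,\beta}(n):=\begin{cases}
-\frac12&\text{if $n\equiv\pm(P-\alpha-\beta)\pmod{2P}$,}\\
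\frac12&\text{if $n\equiv\pm(P+\alpha-\beta)\pmod{2P}$,}\\
0&\text{otherwise.}
\end{cases}
\]
The torus knot $T(\alpha,\beta)$ corresponds to $P=\alpha\beta$. Up to a constant factor, the periodic function of every Virasoro minimal model character is also of this form. For $k\ge1$, let
\[
\chi_k(n):=\begin{cases}
1&\text{if $n\equiv k,\ k+1\pmod{4k+2}$,}\\
-1&\text{if $n\equiv -k,\ -k-1\pmod{4k+2}$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main2}
Suppose that either
\begin{enumerate}
\item[(i)] $f=\chi_{P,\alpha,\beta}$, $\nu=1$, $a=(P-\alpha-\beta)^2$, $b=4P$ and
$c^*:=\frac16(2P-\alpha-\beta+2h+3)$, or
\item[(ii)] $f=\chi_k$, $\nu=0$, $a=k^2$, $b=2k+1$ and $c^*:=k+1$.
\end{enumerate}
Then $c^*\geq 2$, and
\[
\xi_{f,c}(n)>0\ \text{ for all $n\ge0$}\quad\Longleftrightarrow\quad c<c^*.
\]
At the endpoint, $\xi_{f,c^*}(2)=0$ and $\xi_{f,c^*}(n)>0$ for every $n\ne2$.
\end{theorem}

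\begin{corollary}\label{conj}
All three parts of \cite[Conjecture 4.1]{gjko} are true.
\end{corollary}

For torus knots, the result of \cite{cg} amounts to the range $c\le1$, whereas $c^*$ has order $\alpha\beta$.

The paper is organized as follows. Section 2 contains the proof of Theorem \ref{main1}. In Section 3, we prove Theorem \ref{main2}, treating the first few coefficients with orthogonal polynomials and the rest with \eqref{error}. In Section 4, we specialize to the series above and deduce Corollary \ref{conj}.

\section{Proof of Theorem \ref{main1}}

We write $F_f$ as an Eichler integral of $\vartheta$, an idea which goes back to \cite{z1}. Such integrals, and their jump across the positive real axis, also occur in the resurgence theory of partial theta series \cite{costin,crew,hlss}. The estimate \eqref{error} comes from a contour on which the kernel is bounded independently of the integration variable.

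\begin{proof}[Proof of Theorem \ref{main1}]
The standard Mellin transform argument (see \cite[Section 2]{gjko}) gives
\[
F_f(e^{-t})=e^{\delta t}\Bigl((1-\nu)f(0)+\sum_{n=0}^\infty L(-2n-\nu,f)\frac{(-t)^n}{b^nn!}\Bigr),
\]
where $L(-j,f)=-\frac{M^j}{j+1}\sum_{m=1}^Mf(m)B_{j+1}(\frac mM)$. We insert the Fourier series of the Bernoulli polynomials. These are valid on $[0,1]$, except that the series for $B_1$ vanishes at the endpoints while $B_1(1)=\frac12$. The result is
\begin{equation}\label{taylor}
F_f(e^{-t})=e^{\delta t}\Bigl(\frac{1-\nu}{2}f(0)+\sum_{n=0}^\infty\frac{(2n+\nu)!}{n!}\Bigl(\frac t{4\kappa}\Bigr)^n\sum_{k=1}^\infty\frac{\gamma(k)}{k^{2n+\nu+1}}\Bigr).
\end{equation}
Since $\gamma$ has bounded partial sums, partial summation gives $\vartheta(u)=O(u^{-1/2})$ as $u\to0$. Hence $V_f<\infty$. Termwise integration, with Abel's theorem when $n=\nu=0$, gives
\[
\int_0^\infty u^n\vartheta(u)\,du=n!\sum_{k=1}^\infty\frac{\gamma(k)}{k^{2n+\nu+1}}.
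\]
Let $\mu$ be the measure $\vartheta(u)\,du$ together with a mass $\frac{1-\nu}2f(0)$ at $u=0$. Its total variation is $V_f$. As $(2n+\nu)!=4^nn!\,\Gamma(n+s)/\Gamma(s)$, we can rewrite \eqref{taylor} as
\begin{equation}\label{eichler}
F_f(e^{-t})=\int H_{u,s}\,d\mu(u),\qquad H_{u,\sigma}:=e^{\delta t}\Bigl(1-\frac{ut}{\kappa}\Bigr)^{-\sigma},
\end{equation}
where the integral is taken coefficientwise.

Put $z=c+1/q$. Then $1-\frac q{1+cq}=1-\frac1z=e^{-t}$, where
\begin{equation}\label{tz}
t=t(z)=\int_0^1\frac{dx}{z-x}.
\end{equation}
As a function of $z$, $H_{u,\sigma}$ is holomorphic on the Riemann sphere outside $[0,z_u]$. Here $z_0=1$, and $U(z_u)=u$ for $u>0$. For a polynomial $p$, let
\[
\Lambda_{u,\sigma}(p):=\frac1{2\pi i}\oint H_{u,\sigma}\,p(z)\,dz,
\]
taken over a large circle. This is a polynomial in $u$ and $\sigma$. For $p=(z-c)^{n-1}$, it is the coefficient of $q^n$ in $H_{u,\sigma}$.

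Let $\mathcal C$ be the circle with diameter $[0,R]$, parametrized by $z=Re^{i\varphi}\cos\varphi$ for $|\varphi|<\frac\pi2$. On $\mathcal C$, we have
\begin{equation}\label{onC}
|dz|=R\,d\varphi,\quad |z-R|=R|\sin\varphi|,\quad |e^{\delta t}|\le e^{\delta t(R)},\quad \Bigl|1-\frac{ut}\kappa\Bigr|\ge|\sin\varphi|.
\end{equation}
The third statement holds because $\operatorname{Re}(1/z)=1/R$, so that $|e^{-t}|\ge1-1/R$. For the fourth, we may assume $\varphi>0$. Then $\arg(z-x)\in[\varphi,\pi)$ for $0\le x\le1$. By \eqref{tz}, $t$ lies in the convex cone $-\pi<\arg t\le-\varphi$, whose distance from $1$ is $\sin\varphi$.

Suppose that $p(R)=0$ and, for now, that $0<\sigma<1$. We deform the large circle to $\mathcal C$, together with the two sides of $[R,z_u]$ if $z_u>R$. This is allowed since $H_{u,\sigma}$ is bounded near $0$ and, if $z_u\ge R$, has an integrable singularity at $z_u$. We obtain
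\[
\Lambda_{u,\sigma}(p)=\frac{\sin\pi\sigma}{\pi}\int_R^{\max(R,z_u)}e^{\delta t}\Bigl(\frac u{U(z)}-1\Bigr)^{-\sigma}p(z)\,dz+\frac1{2\pi i}\int_{\mathcal C}H_{u,\sigma}\,p(z)\,dz.
\]
Next, we integrate against $\mu$ and use
\[
\frac{\sin\pi\sigma}{\pi}\int_U^\infty e^{-k^2u}\Bigl(\frac uU-1\Bigr)^{-\sigma}du=\frac{U^\sigma k^{2\sigma-2}e^{-k^2U}}{\Gamma(\sigma)}.
\]
Everything converges absolutely, since $U(z)\ge U(R)>0$ for $z\geq R$ and $U(z)\sim\kappa z$. Thus
\begin{align}\label{key}
\int\Lambda_{u,\sigma}(p)\,d\mu(u)&=\frac1{\Gamma(\sigma)}\int_R^\infty e^{\delta t}U(z)^\sigma\sum_{k=1}^\infty k^{2\sigma-1-\nu}\gamma(k)e^{-k^2U(z)}\,p(z)\,dz\notag\\
&\quad+\int\frac1{2\pi i}\int_{\mathcal C}H_{u,\sigma}\,p(z)\,dz\,d\mu(u).
\end{align}
By \eqref{onC}, the last integrand is $O(|\sin\varphi|^{1-\operatorname{Re}\sigma})$, uniformly in $u$ and locally uniformly in $\sigma$. All three terms of \eqref{key} are therefore holomorphic for $0<\operatorname{Re}\sigma<2$, and so \eqref{key} holds at $\sigma=s$.

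Taking $p=(z-c)^{n-1}-(R-c)^{n-1}$ for $n\ge2$ and using \eqref{eichler}, we find
\begin{equation}\label{en}
E(n)-(R-c)^{n-1}E(1)=\int e_n(u)\,d\mu(u),\qquad e_n(u):=\frac1{2\pi i}\int_{\mathcal C}H_{u,s}\,p(z)\,dz.
\end{equation}
On $\mathcal C$, we have $|z-c|\le D$ and so $|p(z)|\le nD^{n-2}R|\sin\varphi|$. This proves \eqref{formula}.

If $R=c$, then $|p(z)|=|c\sin\varphi|^{n-1}$. Put $j=n-\nu-1\geq 1$ and $I_j=\int_0^{\pi/2}\sin^j\varphi\,d\varphi$. By Cauchy--Schwarz and Wallis' formula, $I_{j-1/2}^2\le I_{j-1}I_j=\frac\pi{2j}$. Hence
\begin{equation}\label{enbound}
|e_n(u)|\le\frac{e^{\delta t(c)}c^n}{\pi}I_{j-1/2}\le\frac{e^{\delta t(c)}c^n}{\sqrt{2\pi(n-\nu-1)}},
\end{equation}
and \eqref{error} follows from \eqref{en}.
\end{proof}

\begin{remark}\label{lead}
Suppose that $k_\nu$ is the least $k\geq 1$ with $\gamma(k)\neq0$. Since $U(z)=\kappa(z-\frac12)+O(1/z)$, we have
\[
\rho(z)=\frac{k_\nu^\nu\gamma(k_\nu)}{\Gamma(s)}(\kappa z)^se^{-\kappa k_\nu^2(z-\frac12)}\bigl(1+O(1/z)\bigr).
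\]
Thus \eqref{formula} gives
\[
\xi_{f,c}(n)=\frac{\gamma(k_\nu)\,\Gamma(n+s)}{\Gamma(s)\,\kappa^nk_\nu^{2n+\nu+1}}\,e^{(\frac12-c)\kappa k_\nu^2}\bigl(1+O(1/n)\bigr).
\]
For $c=0$, $\frac12$ and $1$, these are the three asymptotic formulas in \cite{gjko}. Under a strange identity, Theorem \ref{main1} also applies at any other root of unity $\zeta$, with $f(n)$ replaced by $f(n)\zeta^{(n^2-a)/b}$.
\end{remark}

\section{Proof of Theorem \ref{main2}}

The numbers $\xi_f(0):=\xi_{f,c}(0)$ and $\xi_f(1):=\xi_{f,c}(1)$ do not depend on $c$. For $n\ge1$, the substitution $q\mapsto q/(1-(c^*-c)q)$ gives
\[
\xi_{f,c}(n)=\sum_{j=1}^n\binom{n-1}{j-1}(c^*-c)^{n-j}\xi_{f,c^*}(j).
\]
Suppose the assertion at the endpoint is known. Then every coefficient is positive for $c<c^*$, while $\xi_{f,c}(2)=(c^*-c)\xi_f(1)\le0$ for $c\ge c^*$. So it suffices to treat the endpoint, and throughout this section
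\[
c:=c^*,\qquad r:=2c-1,\qquad \eta:=\frac{\kappa r}2 .
\]

\subsection{The two families}
In case (i), put $\ha=\alpha/P$, $\hb=\beta/P$ and
\[
p_1=\tfrac12(1-\ha-\hb),\qquad p_3=\tfrac12(1+\ha-\hb),
\]
so that $0<p_1<p_3<\frac12$. Then $\kappa=\pi^2/P$, $\delta=Pp_1^2$ and
\begin{equation}\label{gam1}
\gamma(j)=\frac{\cos2\pi jp_1-\cos2\pi jp_3}{\kappa}=\frac{2(-1)^{j-1}}{\kappa}\sin(\pi j\ha)\sin(\pi j\hb).
\end{equation}
The integers $x:=P-\alpha-\beta$ and $y:=\alpha+\beta-4h$ are positive, because $4\alpha\beta\le(\alpha+\beta)^2<P(\alpha+\beta)$. In terms of these, $P=x+y+4h$ and $3r=2x+y+6h$. It follows that $r\ge3$ and $c\le P/3$.

In case (ii), put $p_1=\frac k{2k+1}$. Then $r=2k+1\ge3$, $\kappa=\frac{\pi^2}{4r}$, $\delta=rp_1^2$ and
\begin{equation}\label{gam0}
\gamma(j)=\frac2\pi\bigl(\sin\pi jp_1+\sin\pi j(1-p_1)\bigr)=\begin{cases}\frac4\pi\sin\pi jp_1&\text{if $j$ is odd,}\\0&\text{if $j$ is even.}\end{cases}
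\end{equation}
In particular, $c^*\ge2$ in both cases.

By Jacobi's triple product, the function
\[
J(\varphi):=1+2\sum_{j=1}^\infty e^{-j^2u}\cos j\varphi=\prod_{j=1}^\infty(1-e^{-2ju})\,\bigl|1+e^{-(2j-1)u+i\varphi}\bigr|^2
\]
decreases on $[0,\pi]$. Now $\vartheta(u)$ equals $\frac1{2\kappa}(J(2\pi p_1)-J(2\pi p_3))$ in case (i), and $-\frac1\pi(J'(\pi p_1)+J'(\pi-\pi p_1))$ in case (ii). Hence $\vartheta\ge0$. As $f(0)=0$, we obtain
\begin{equation}\label{V}
V_f=\xi_f(0)=\sum_{j=1}^\infty\frac{\gamma(j)}{j^{\nu+1}}=\begin{cases}h&\text{in case (i),}\\1&\text{in case (ii).}\end{cases}
\end{equation}

\subsection{The first coefficients}
As in \cite[Section 5]{cg}, we encode $F_f$ by a linear functional on polynomials in a variable $Y$. By \eqref{taylor}, we have $F_f(e^{-t})=\cL(e^{tY})$ coefficientwise, where
\[
\cL(p):=\int_0^\infty p\Bigl(\delta+\frac{w^2}{4\kappa}\Bigr)w^\nu\sum_{j=1}^\infty\gamma(j)e^{-jw}\,dw .
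\]
This functional belongs to a classical family of orthogonal polynomials. (See Gessel and Zeng \cite{gz} for related connections between such moments and trigonometric generating functions.) Consider the recurrence
\begin{equation}\label{rec}
Y\pi_n=\pi_{n+1}+(A_n+C_n)\pi_n+A_{n-1}C_n\pi_{n-1},\qquad C_0=0.
\end{equation}
We recall two facts from \cite[Sections 9.1 and 9.3]{kls}. Let $p_1,\dots,p_4>0$ have sum $\Sigma$. The monic Wilson polynomials in $Y=v^2+p_1^2$ are orthogonal on $v>0$ for the weight $|\prod_{j=1}^4\Gamma(p_j+iv)|^2/|\Gamma(2iv)|^2$. They satisfy \eqref{rec} with
\[
A_n=\frac{(n+\Sigma-1)\prod_{j=2}^4(n+p_1+p_j)}{(2n+\Sigma-1)(2n+\Sigma)},\qquad
C_n=\frac{n\prod_{2\le j<l\le4}(n+p_j+p_l-1)}{(2n+\Sigma-2)(2n+\Sigma-1)}.
\]
Omitting $\Gamma(p_4+iv)$ from the weight gives the continuous dual Hahn polynomials, for which
\[
A_n=(n+p_1+p_2)(n+p_1+p_3),\qquad C_n=n(n+p_2+p_3-1).
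\]
By dominated convergence, the latter formulas remain valid when $p_3=0$.

We sum the geometric series in $\cL$ using \eqref{gam1} and \eqref{gam0}. Put $w=2\pi v$ in case (i) and $w=\pi v$ in case (ii). Then $Y=P(v^2+p_1^2)$ and $Y=r(v^2+p_1^2)$, respectively, and the weights are constant multiples of
\[
\frac{v\sinh2\pi v}{(\cosh2\pi v-\cos2\pi p_1)(\cosh2\pi v-\cos2\pi p_3)}\qquad\text{and}\qquad\frac{\cosh\pi v}{\cosh2\pi v-\cos2\pi p_1}.
\]
By the reflection formula, the first is the Wilson weight for $(p_1,1-p_1,p_3,1-p_3)$ and the second is the continuous dual Hahn weight for $(p_1,1-p_1,0)$. So the monic orthogonal polynomials of $\cL$ satisfy \eqref{rec} with
\begin{align}
A_{n-1}&=\frac{n(nP-\alpha)(nP-\beta)}{2(2n-1)P},& C_n&=\frac{n(nP+\alpha)(nP+\beta)}{2(2n+1)P}&&\text{in case (i),}\label{AC1}\\
A_n&=(n+1)(nr+k),& C_n&=n(nr-k)&&\text{in case (ii).}\label{AC0}
\end{align}
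In both cases, $\xi_f(1)=\cL(Y)=A_0\xi_f(0)>0$ and $A_0+C_1=r$.

\begin{lemma}\label{small}
We have $\xi_{f,c}(2)=0$. Moreover, $\xi_{f,c}(n)>0$ for $3\le n\le6$ in case (i), and for $n=3,4$ in case (ii).
\end{lemma}

\begin{proof}
Let $\cL^*(p):=\cL(Yp)/\cL(Y)$. Its monic orthogonal polynomials are the kernel polynomials of $\cL$. They satisfy \eqref{rec} with $A_n+C_n$ and $A_{n-1}C_n$ replaced by $A_n+C_{n+1}$ and $A_nC_n$ \cite[Chapter I, Section 9]{chihara}. Put
\[
Z:=Y-r,\qquad\lambda_n:=A_nC_n,\qquad d_n:=A_n+C_{n+1}-r.
\]
Since $d_0=0$, the values of $\cL^*$ at $Z,Z^2,\dots,Z^5$ are
\[
0,\quad\lambda_1,\quad\lambda_1d_1,\quad\lambda_1(d_1^2+\lambda_1+\lambda_2),\quad\lambda_1\bigl(d_1^3+2d_1(\lambda_1+\lambda_2)+d_2\lambda_2\bigr).
\]
Let $\epsilon:=\frac14(r^2-1)$. The series $G(q)=e^{tY}=\bigl(\frac{1+cq}{1+(c-1)q}\bigr)^Y$ satisfies $(1+rq+\epsilon q^2)G'=YG$. Its coefficient of $q^{n+1}$ is therefore $YQ_n/(n+1)!$, where $Q_0=1$, $Q_1=Z$ and
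\[
Q_{n+1}=(Z-nr)Q_n-n(n+1)\epsilon Q_{n-1}.
\]
Explicitly,
\begin{align*}
Q_2&=Z^2-rZ-2\epsilon,\\
Q_3&=Z^3-3rZ^2+(2r^2-8\epsilon)Z+4r\epsilon,\\
Q_4&=Z^4-6rZ^3+(11r^2-20\epsilon)Z^2+(40r\epsilon-6r^3)Z+24\epsilon^2-12r^2\epsilon,\\
Q_5&=Z^5-10rZ^4+(35r^2-40\epsilon)Z^3+(180r\epsilon-50r^3)Z^2\\
&\qquad+(24r^4-212r^2\epsilon+184\epsilon^2)Z+48r^3\epsilon-176r\epsilon^2.
\end{align*}
Thus $\xi_{f,c}(n+1)=\xi_f(1)N_n/(n+1)!$ with $N_n:=\cL^*(Q_n)$. We find that $N_1=0$ and
\begin{align*}
N_2&=\lambda_1-\tfrac12(r^2-1),\\
N_3&=\lambda_1(d_1-3r)+r^3-r,\\
N_4&=\lambda_1\bigl((d_1-3r)^2+\lambda_1+\lambda_2-3r^2+5\bigr)-\tfrac32(r^4-1),\\
N_5&=\lambda_1(T+10d_1-45r)+r^5+10r^3-11r,
\end{align*}
where
\[
T:=d_1(5r-d_1)^2-2\lambda_1(5r-d_1)+\lambda_2(d_2+2d_1-10r)-5r^3.
\]
In case (ii), \eqref{AC0} gives $N_2=2(k+1)r$ and $d_1=5r$, so $N_2,N_3>0$.

In case (i), \eqref{AC1} gives
\begin{align*}
6C_1&=x+2y+9h,& 3A_1&=4x+2y+9h,\\
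5C_2&=4x+6y+25h,& 10A_2&=3(9x+6y+25h),\\
15d_1&=22x+23y+90h,& 105d_2&=416x+424y+1680h.
\end{align*}
Recall that $3r=2x+y+6h$. Each inequality in \eqref{in1}--\eqref{in3} below holds coefficientwise in $x$, $y$ and $h$. First,
\begin{equation}\label{in1}
2A_1C_1\ge r^2,\quad A_1\le2r,\quad xC_1\le\tfrac34r^2,\quad4C_1\le d_1\le5r,\quad C_2\ge\tfrac65r,\quad A_2\ge\tfrac{18}5r.
\end{equation}
The first of these gives $N_2>0$. Since $d_1-3r=\frac8{15}(y-x)$ and $x\lambda_1\le\frac32r^3$, we have $N_3\ge\frac15r^3-r>0$. Next,
\begin{align}\label{in2}
450\bigl((d_1-3r)^2+\lambda_2\bigr)&=1100x^2+1850xy+1100y^2+8775xh+8100yh+16875h^2\notag\\
&\ge275(2x+y+6h)^2=450\cdot\tfrac{11}2r^2 .
\end{align}
Together with $\lambda_1\ge\frac12r^2$, this gives $N_4\ge\frac32r^4-\frac32(r^4-1)>0$. Finally,
\begin{equation}\label{in3}
d_2+2d_1-10r=\tfrac1{35}(8x+132y+280h)\ge\tfrac{16}5(y+2h)=4\bigl(d_1-\tfrac{11}5r\bigr).
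\end{equation}
In particular, $d:=d_1/r\ge\frac{11}5$. By \eqref{in1}, $2\lambda_1\le rd_1$ and $\lambda_2\ge4r^2$. Hence
\[
\frac T{r^3}\ge d(5-d)^2-d(5-d)+16\Bigl(d-\frac{11}5\Bigr)-5=d^3-9d^2+36d-\frac{201}5.
\]
This cubic is increasing and equals $6.088$ at $d=\frac{11}5$. So $T>6r^3>45r$, and $N_5>0$.
\end{proof}

\subsection{The remaining coefficients}
We apply Theorem \ref{main1} with $R=c$ and write $\mathcal M(n)$ for the integral in \eqref{formula}. Since $r\ge3$,
\begin{equation}\label{tc}
t(c)=2\operatorname{artanh}\frac1r\le\frac{3\log2}{r}<\frac{2.08}{r},\qquad U(c)>\frac{\eta}{1.04}.
\end{equation}

\begin{lemma}\label{lower}
Suppose that $U(c)\ge s$ and that $\Theta(u)\ge K\Gamma(s)e^{-u}$ for $u\ge U(c)$, where $K>0$. Then
\[
\mathcal M(n)\ge\frac{Ke^{-\eta}}{\kappa^n}\int_0^\infty(v+\eta)^sv^{n-1}e^{-v}\,dv.
\]
\end{lemma}

\begin{proof}
Put $v=\kappa(z-c)$. As $t(z)\ge1/(z-\frac12)$, we have $s\le U(z)\le v+\eta$ for $z\ge c$. The function $u^se^{-u}$ decreases for $u\ge s$, and $e^{\delta t(z)}\ge1$. Thus $\rho(z)\ge K(v+\eta)^se^{-v-\eta}$.
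\end{proof}

In case (i), the ratio $V_f/\gamma(1)$ is unbounded as $\hb\to1$. For that range we need a second bound for the error.

\begin{lemma}\label{relative}
In case (i), suppose that $\delta t(c)\le0.1$ and $n\ge7$. Then $|E(n)|\le2.2\,c^n\xi_f(1)/r$.
\end{lemma}

\begin{proof}
The coefficient of $q$ in $H_{u,3/2}$ is $m:=\delta+\frac{3u}{2\kappa}$, so $\int m\,d\mu=\xi_f(1)$. As $\mu\ge0$, it suffices by \eqref{en} to show that $|e_n(u)|\le2.2\,c^nm/r$. By \eqref{enbound},
\[
|e_n(u)|\le \frac{e^{0.1}c^n}{\sqrt{10\pi}}<0.2\,c^n,
\]
which settles the case $m\ge r/11$.

Suppose $m<r/11$. Then $u<U(c)$ by \eqref{tc}, so $z_u<c$ and $e_n(u)$ is the coefficient of $q^n$ in $H_{u,3/2}$. This function is holomorphic for $|q|<1/c$, that is, for $|z-c|>c$. There we have $\operatorname{Re}(1/z)<\frac1{2c}$, and hence $\operatorname{Re}t\le\log\frac{2c}{2c-1}\le\frac1r$. Consequently,
\[
|H_{u,3/2}|\le e^{\delta/r}\Bigl(1-\frac u{\kappa r}\Bigr)^{-3/2}\le\frac1{1-m/r}.
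\]
The constant term of $H_{u,3/2}$ is $1$. Carath\'eodory's coefficient inequality now gives
\[
|e_n(u)|\le2c^n\bigl(\sup\operatorname{Re}H_{u,3/2}-1\bigr)\le\frac{2c^nm}{r-m}\le\frac{2.2\,c^nm}{r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{small}, it remains to show that $\mathcal M(n)>|E(n)|$ for $n\ge7$ in case (i), and for $n\ge5$ in case (ii).

We start with case (ii). Here $\eta=\pi^2/8$, $U(c)>1$, $\kappa c\le\pi^2/6$ and
\[
\delta t(c)=\frac{k^2}{2k+1}\log\Bigl(1+\frac1k\Bigr)<\frac12.
\]
For $u\ge1$, \eqref{gam0} gives
\[
e^u\Theta(u)\ge\frac{2\sqrt3}\pi-\frac4\pi\sum_{j\ge3}e^{1-j^2}>1.1>0.62\,\Gamma(\tfrac12).
\]
For $n\ge5$, Lemma \ref{lower}, \eqref{error} and \eqref{V} then yield
\[
\frac{\mathcal M(n)}{c^n}\ge\frac{0.62\,e^{-\pi^2/8}\,\Gamma(n+\frac12)}{(\pi^2/6)^n}>0.78,\qquad
\frac{|E(n)|}{c^n}\le\frac{e^{1/2}}{\sqrt{8\pi}}<0.33.
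\]

We turn to case (i), with $n\ge7$. Put $S=\ha+\hb$ and $\tau=S-2\ha\hb$, so that $0<\tau<S<1$. Using \eqref{tc}, we have
\begin{equation}\label{params}
r=\frac{P(2-\tau)}3,\quad\eta=\frac{\pi^2}6(2-\tau),\quad\kappa c\le\frac{\pi^2}3,\quad\delta t(c)<\frac{1.56(1-S)^2}{2-\tau}
\end{equation}
and $U(c)>1.58$. By \eqref{gam1}, $|\gamma(j)|\le j^2\gamma(1)$. So for $u\ge1.58$,
\[
\frac{e^u\Theta(u)}{\gamma(1)}\ge1-\sum_{j\ge2}j^3e^{-1.58(j^2-1)}>0.929>1.04\,\Gamma(\tfrac32).
\]
By Jensen's inequality, the integral in Lemma \ref{lower} is at least $(n-1)!\,(n+\eta)^{3/2}$. Since $\kappa c<7\le n$, it follows that
\begin{equation}\label{mainlower}
\frac{\mathcal M(n)}{\gamma(1)c^n}\ge\frac{g(\eta)}{(\kappa c)^7},\qquad g(\eta):=748\,e^{-\eta}(7+\eta)^{3/2}.
\end{equation}
Note that $g'/g<-0.826$ on $[\pi^2/6,\infty)$.

\smallskip
\emph{Suppose first that $\hb\le\frac34$.} By \eqref{params} and \eqref{mainlower},
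\[
\frac{\mathcal M(n)}{\gamma(1)c^n}\ge\frac{g(\pi^2/3)}{(\pi^2/3)^7}\,e^{1.35\tau}>0.22\,e^{1.35\tau}.
\]
Let $\psi(v):=\log\frac{\pi v}{\sin\pi v}$, which is convex on $[0,1)$ by the product formula for the sine. From \eqref{gam1} and \eqref{V}, $V_f/\gamma(1)=\frac12e^{\psi(\ha)+\psi(\hb)}$. Also $\delta t(c)<0.78(1-S)$, because $2-\tau>2(1-S)$. Since $e^{0.78}/(2\sqrt{10\pi})<0.2$, \eqref{error} gives
\[
\frac{|E(n)|}{\gamma(1)c^n}<0.2\,e^{\psi(\ha)+\psi(\hb)-0.78S}.
\]
It is therefore enough to show that
\[
\psi(\ha)+\psi(\hb)-0.78S-1.35\tau<\log1.1=0.095\ldots.
\]
The point $(\ha,\hb)$ lies in the rectangle $[0,\frac12]\times[0,\frac34]$. The left-hand side is convex in each variable separately, so its maximum on this rectangle occurs at a vertex. We have $\psi(\frac12)<0.452$ and $\psi(\frac34)<1.204$. Hence the values at $(0,0)$, $(\frac12,0)$, $(0,\frac34)$ and $(\frac12,\frac34)$ are at most $0$, $-0.61$, $-0.39$ and $0.01$, as required.

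\smallskip
\emph{Suppose next that $\hb>\frac34$.} As $\ha<1-\hb$,
\[
\tau=\hb-\ha(2\hb-1)>1-2\hb(1-\hb)>\tfrac58,
\]
so $\eta<2.27$. From $P-\beta>\alpha>h\ge1$, we get $P/4>P-\beta\ge3$. Thus $r>P/3>4$, and $\kappa c=\eta(1+\frac1r)<1.25\eta$. By \eqref{mainlower},
\[
\frac{\mathcal M(n)}{\gamma(1)c^n}\ge\frac{g(2.27)}{1.25^7\cdot2.27^6\,\eta}>\frac{3.3}\eta.
\]
On the other hand, $\delta t(c)<1.56/16<0.1$ by \eqref{params}, so Lemma \ref{relative} applies. We have
\[
\xi_f(1)=hA_0=\tfrac12P^2\ha(1-\ha)\hb(1-\hb).
\]
Since $\sin\pi v\ge\pi v(1-v)$ on $[0,1]$, \eqref{gam1} gives $\kappa\xi_f(1)\le\frac{\pi^2}4\gamma(1)$. Therefore
\[
\frac{|E(n)|}{\gamma(1)c^n}\le\frac{1.1\,\kappa\xi_f(1)}{\eta\,\gamma(1)}<\frac{2.72}\eta.
\]
This completes the proof.
\end{proof}

\section{Examples}

\subsection{Kontsevich--Zagier series for torus knots}
Let $2\le\alpha<\beta$ be coprime. Let $\mathscr K_{\alpha,\beta}(q)$ be the Habiro element of the positive torus knot $T(\alpha,\beta)$, multiplied by $q^{-(\alpha-1)(\beta-1)/2}$ as in \cite[Theorem 2.4]{cg}. By \cite[Theorem 2.1]{cg}, its Taylor series at $q=1$ is the series in Theorem \ref{main2}(i) with $P=\alpha\beta$ and $h=1$. For $\{\alpha,\beta\}=\{3,2^j\}$, the same is true of $\mathscr F_j(q)$ by the strange identity in \cite{Be}.

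\begin{corollary}\label{cor1}
The coefficients of $\mathscr K_{\alpha,\beta}\bigl(1-\frac q{1+cq}\bigr)$ are all positive if and only if
\[
c<\frac{2\alpha\beta-\alpha-\beta+5}{6}.
\]
For $\mathscr F_j$ with $j\ge1$, this condition reads $c<(5\cdot2^j+2)/6$.
\end{corollary}

For the trefoil, $c^*=2$ and the expansion at the endpoint is
\[
F\Bigl(\frac{1+q}{1+2q}\Bigr)=1+q+q^3+q^4+5q^5+15q^6+70q^7+335q^8+\cdots.
\]

\begin{remark}
In Theorem \ref{main2}, the coefficient of $q^2$ is the first to lose positivity as $c$ increases. For large torus knots there is little to spare: $N_2/r^2$ and $N_4/r^4$ tend to $0$ as $\alpha,\beta\to\infty$. The property also fails for some other strange identities. Passing from $F(q)$ to $q^{-j}F(q)$ replaces $Y$ by $Y+j$. At the value of $c$ where the coefficient of $q^2$ vanishes, we then have $r\sim j$ as $j\to\infty$, while $\cL^*(Z^2)$ stays bounded. So the coefficient of $q^3$ is already negative there when $j$ is large.
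\end{remark}

\subsection{Hikami's series}
For $m\ge1$ and $0\le\ell\le m-1$, let
\[
X_m^{(\ell)}(q):=\sum_{k_1,\dots,k_m\ge0}(q)_{k_m}\,q^{k_1^2+\cdots+k_{m-1}^2+k_{\ell+1}+\cdots+k_{m-1}}\prod_{i=1}^{m-1}\begin{bmatrix}k_{i+1}+\delta_{i,\ell}\\k_i\end{bmatrix},
\]
where the brackets are $q$-binomial coefficients and $\delta_{i,\ell}$ is the Kronecker delta. Hikami's strange identity \cite[Eqn.\ (15)]{hikami} (see also \cite[Section 3.2]{gjko}) places this series in Theorem \ref{main2}(i), with
\[
P=4m+2,\qquad\alpha=2\ell+2,\qquad\beta=2m+1,\qquad h=\ell+1.
\]
The resulting threshold does not depend on $\ell$.

\begin{corollary}\label{cor2}
The coefficients of $X_m^{(\ell)}\bigl(1-\frac q{1+cq}\bigr)$ are all positive if and only if $c<m+1$.
\end{corollary}

\subsection{The family with $\nu=0$}
The multisums $\mathscr G_k(q)$ generalize Ramanujan's series $\mathscr G_1(q)=\sum_{n\ge0}q^n(1-q)(1-q^3)\cdots(1-q^{2n-1})$. By \cite[Example 5.2]{akl}, $\mathscr G_k=\theta^{(0)}_{k^2,2k+1,\chi_k}$, and the expansion at $q=1$ is the series in Theorem \ref{main2}(ii) (see \cite[Section 3.3]{gjko}).

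\begin{corollary}\label{cor3}
The coefficients of $\mathscr G_k\bigl(1-\frac q{1+cq}\bigr)$ are all positive if and only if $c<k+1$.
\end{corollary}

\begin{remark}
We have $\mathscr G_1\bigl(\frac1{1+q}\bigr)=1+q+q^2+3q^3+12q^4+\cdots$. The values $1,1,3,11,50$ tabulated for this series in \cite[Section 4]{gjko} are those for $c=-1$. Corollary \ref{cor3} covers both expansions.
\end{remark}

Finally, the substitutions \eqref{three} all have $c\le1$, and every threshold in Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3} is at least $2$. This proves Corollary \ref{conj}.

\begin{thebibliography}{99}

\bibitem{akl} S. Ahlgren, B. Kim and J. Lovejoy, \emph{Dissections of strange $q$-series}, Ann. Comb. \textbf{23} (2019), 427--442.

\bibitem{Be} C. Bijaoui, H. U. Boden, B. Myers, R. Osburn, W. Rushworth, A. Tronsgard and S. Zhou, \emph{Generalized Fishburn numbers and torus knots}, J. Combin. Theory Ser. A \textbf{178} (2021), 105355.

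\bibitem{cg} D. Chicharro Gordo, \emph{Strange identities for torus knots}, preprint (2026), arXiv:2612.41011.

\bibitem{chihara} T. S. Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and Breach, New York, 1978.

\bibitem{costin} O. Costin and S. Garoufalidis, \emph{Resurgence of the Kontsevich--Zagier series}, Ann. Inst. Fourier \textbf{61} (2011), 1225--1258.

\bibitem{crew} S. Crew, V. Fantini, A. Goswami, R. Osburn and C. Wheeler, \emph{Resurgence, Habiro elements and strange identities}, Commun. Number Theory Phys. \textbf{19} (2025), 289--317.

\bibitem{gz} I. M. Gessel and J. Zeng, \emph{Moments of orthogonal polynomials and exponential generating functions}, arXiv:2107.00255.

\bibitem{gjko} A. Goswami, A. K. Jha, B. Kim and R. Osburn, \emph{Asymptotics and sign patterns for coefficients in expansions of Habiro elements}, Math. Z. \textbf{304} (2023), article 57; arXiv:2204.02628.

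\bibitem{hlss} L. Han, Y. Li, D. Sauzin and S. Sun, \emph{Resurgence and partial theta series}, Funct. Anal. Appl. \textbf{57} (2023), 248--265.

\bibitem{hikami} K. Hikami, \emph{$q$-series and $L$-functions related to half-derivatives of the Andrews--Gordon identity}, Ramanujan J. \textbf{11} (2006), 175--197.

\bibitem{kls} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, Berlin, 2010.

\bibitem{z1} D. Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\end{thebibliography}

\end{document}
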